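\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\ol}{\overline}
\newcommand{\aw}{\alpha_{\mathrm{w}}}
\newcommand{\al}{\alpha_{\mathrm{l}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}{Fact}

\begin{document}

\title[Classification of Rauzy--Veech groups: a short proof]{Classification of Rauzy--Veech groups:\\ a short proof of the Zorich conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

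\begin{abstract}
We give a short proof of the classification of the Rauzy--Veech groups of all connected components of strata of translation surfaces, due to Avila--Matheus--Yoccoz in the hyperelliptic case and to Guti\'errez-Romo in general. The proof works with a single standard permutation and consists of showing that two sets of vectors are invariant under all translations. It involves no induction on the genus and no passage between strata.
\end{abstract}

\maketitle

\section{Introduction}

Kontsevich and Zorich conjectured that the Lyapunov spectrum of the Masur--Veech measure is simple on every component of every stratum of translation surfaces. Following work of Forni \cite{For}, this was proved by Avila and Viana \cite{AV}, who showed that the matrices produced by Rauzy--Veech induction are sufficiently rich. Zorich \cite{Zor99} had predicted more: the groups generated by these matrices should be Zariski-dense in the symplectic group.

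Avila, Matheus and Yoccoz \cite{AMY} computed these groups for the hyperelliptic components, and Guti\'errez-Romo \cite{Gut} settled the conjecture by computing them for all the others. The purpose of this article is to give a short proof of the whole classification.

\begin{thm}\label{thm:main}
Let $\mathcal{C}$ be a connected component of a stratum $\H(m_1, \dotsc, m_n)$ of genus $g \geq 2$, where $m_i \geq 1$. In absolute homology, the Rauzy--Veech group of any Rauzy class of $\mathcal{C}$ is generated by the transvections along the canonical vectors. It is the preimage under $\Sp(2g, \Z) \to \Sp(2g, \F)$ of:
\begin{enumerate}
\item the symmetric group $\Sym_{2g+n}$, acting on the even subsets of a set with $2g + n$ elements (modulo complements when $n = 2$), if $\mathcal{C}$ is hyperelliptic;
\item the orthogonal group $O(q)$ of the spin quadratic form, if $\mathcal{C}$ is not hyperelliptic and every $m_i$ is even;
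\item the whole of $\Sp(2g, \F)$, otherwise.
\end{enumerate}
In particular, it has finite index in $\Sp(2g, \Z)$, and it equals $\Sp(2g, \Z)$ if $g \geq 3$ and the stratum is connected.
\end{thm}

The index is $|\Sp(2g, \F)|/(2g+n)!$ in case (1). In case (2) it is $2^{g-1}(2^g + 1)$ for even spin and $2^{g-1}(2^g - 1)$ for odd spin. Finite-index subgroups of $\Sp(2g, \Z)$ are Zariski-dense, and the monodromy group of $\mathcal{C}$ contains its Rauzy--Veech group, so we recover the following.

\begin{cor}
Every Rauzy--Veech group is Zariski-dense in $\Sp(2g, \mathbb{R})$, and the monodromy group of every component has finite index in $\Sp(2g, \Z)$.
\end{cor}

From \cite{Gut} we keep the overall plan, which is to produce the level-two congruence subgroup and then identify the image modulo two. We also keep the preliminary Lemmas \ref{lem:invariance} and \ref{lem:twists}, which are proved here in a few lines. In \cite{Gut} the plan is carried out for minimal strata, by inductive computations on four explicit families of permutations with enumerated base cases. The other strata are then reached by splitting zeros, using \cite{AMY} and a maximality theorem that rests on the classification of finite simple groups.

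We replace all of this by two short arguments. In a standard permutation, the two extreme letters span a unimodular plane onto which all the other letters have the same projection. It follows that the set of vectors $v$ for which the squared transvection $T_v^2$ lies in the group is invariant under translation by \emph{one} canonical vector. As the canonical vectors lie in one orbit, this set is everything (Proposition \ref{prop:squares}). Modulo two, we split off four letters instead of two, and a similar argument with translations finds all the orthogonal transvections (Proposition \ref{prop:orbit}). Apart from background on Rauzy classes, we quote only two textbook results on generators of classical groups, both also used in \cite{Gut}.

Groups generated by symplectic transvections have long been studied in singularity theory. The hyperelliptic group is the one computed by A'Campo \cite{ACa}, as explained in \cite{AMY}. Janssen \cite{Jan} proved that the monodromy group of any skew-symmetric vanishing lattice contains an explicit congruence subgroup. The orbits modulo two were described by Janssen and by Brown and Humphries \cite{BH} in terms of the diagram $E_6$; see also Seven \cite{Sev}. Our two propositions are statements of this known kind, and the device of splitting off a plane and using Eichler transformations is classical. Our contribution is the direct proof that standard permutations allow, and no result of that theory is used. A different route to Zariski-density is due to Bell, Delecroix, Gadre, Guti\'errez-Romo and Schleimer \cite{BDGGS}. They compare Rauzy diagrams with fundamental groups of strata, and then apply results on monodromy by Filip \cite{Fil}, or by Calderon and Salter \cite{CS1, CS2} for more precise information.

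Section \ref{sec:prelim} fixes notation and lists the quoted results. Sections \ref{sec:leveltwo} and \ref{sec:modtwo} contain the two arguments above, and Theorem \ref{thm:main} is deduced in Section \ref{sec:general}. Section \ref{sec:relative}, which is not needed for the main theorem, shows that the description in relative homology follows as well.

\section{Rauzy--Veech groups}\label{sec:prelim}

\subsection{Rauzy induction}
The background in this subsection and the next can be found in \cite{Yoc}. A \emph{permutation} $\pi$ is a pair of orderings, the top and bottom rows, of an alphabet $\A$ with $d$ letters. We assume that it is \emph{irreducible}: for $0 < k < d$, the first $k$ letters of the two rows form different sets. In the \emph{top move}, the last letter of the top row is the \emph{winner} and the last letter of the bottom row is the \emph{loser}. The move puts the loser immediately after the winner in the bottom row. The \emph{bottom move} is obtained by exchanging the roles of the rows. The moves are the arrows of a graph, whose connected components are the \emph{Rauzy classes}.

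Gluing the upper and lower sides of a polygon, labelled by the two rows, gives a translation surface $M$. Let $\Sigma \subseteq M$ be the image of the vertices. As in \cite{Gut}, we assume that $\pi$ is \emph{nondegenerate}, meaning that no point of $\Sigma$ has angle $2\pi$. Then $M$ lies in a stratum $\H(m_1, \dotsc, m_n)$ with $m_i \geq 1$, and $d = 2g + n - 1 \geq 4$. The component containing $M$ depends only on the Rauzy class.

A permutation is \emph{standard} if it has the form
\[
\pi = \begin{pmatrix} \mathrm{A} & \cdots & \mathrm{Z} \\ \mathrm{Z} & \cdots & \mathrm{A} \end{pmatrix},
\]
and the letters other than $\mathrm{A}$ and $\mathrm{Z}$ are then called \emph{inner}. It is \emph{symmetric} if one row is the reverse of the other. Every Rauzy class contains a standard permutation \cite{Rau}. A class contains a symmetric permutation if and only if its component is hyperelliptic \cite{KZ, Boi}. For a standard permutation, nondegeneracy implies:
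\begin{itemize}
\item[(N)] no two letters are consecutive, in the same order, in both rows; and no letter is second in both rows, or second to last in both rows.
\end{itemize}
Indeed, in each of these situations the gluings produce a point of angle $2\pi$.

\subsection{Rauzy--Veech groups in homology}
Two letters \emph{cross} if the two rows order them differently. Let $L = \Z^{\A}$, with canonical basis $(e_\alpha)$. Define an alternating form by $\ip{e_\alpha}{e_\beta}_\pi = 1$ if $\alpha$ and $\beta$ cross and $\alpha$ comes first in the top row, and $\ip{e_\alpha}{e_\beta}_\pi = 0$ if they do not cross. We omit the subscript when $\pi$ is fixed.

For an arrow $\gamma \colon \pi \to \pi'$ with winner $\aw$ and loser $\al$, define $B_\gamma \colon L \to L$ by
\[
B_\gamma(e_{\al}) = e_{\al} + e_{\aw}, \qquad B_\gamma(e_\alpha) = e_\alpha \quad (\alpha \neq \al).
\]
This is the Kontsevich--Zorich matrix acting on row vectors, and it satisfies $\ip{B_\gamma u}{B_\gamma v}_\pi = \ip{u}{v}_{\pi'}$. For a reversed arrow put $B_{\gamma^{-1}} = B_\gamma^{-1}$, and for a walk $\gamma = \gamma_1 \dotsm \gamma_k$ put $B_\gamma = B_{\gamma_1} \circ \dotsb \circ B_{\gamma_k}$. The \emph{Rauzy--Veech group} $\RV(\pi)$ consists of the maps $B_\gamma$, where $\gamma$ is a closed walk based at $\pi$.

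Geometrically, $L = H_1(M \setminus \Sigma; \Z)$ with its intersection form, and $e_\alpha$ is the class of a simple closed curve that is transverse to the horizontal direction and meets only the side $\alpha$. The kernel $K$ of the form is generated by small loops around the points of $\Sigma$. The quotient $H = L/K = H_1(M; \Z)$ is unimodular. The Rauzy--Veech group \emph{in absolute homology} is the image of $\RV(\pi)$ in $\Sp(H) \cong \Sp(2g, \Z)$.

A bar denotes reduction modulo two. We write $V = \ol{L}$; the kernel of the form on $V$ is $\ol{K}$. Let $Q = Q_\pi \colon V \to \F$ be the quadratic form determined by
\[
Q(e_\alpha) = 1, \qquad Q(u + v) = Q(u) + Q(v) + \ip{u}{v}.
\]
The curves above have turning number zero, so $Q$ is Johnson's form, whose value on a simple closed curve is its turning number plus one; see \cite{Joh} and \cite[Appendix C]{Zor08}. Its value on a loop around a zero of order $m$ is therefore $m \bmod 2$. Hence $Q$ vanishes on $\ol{K}$ exactly when all the $m_i$ are even. In that case it descends to the \emph{spin quadratic form} $q$ on $\ol{H}$, whose Arf invariant is the spin parity.

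\subsection{General properties}
The \emph{transvection} along $v$ is $T_v(x) = x + \ip{v}{x} v$. We have $T_{-v} = T_v$, and $f T_v f^{-1} = T_{f(v)}$ for every isometry $f$. Modulo two, $T_v$ preserves $Q$ if $Q(v) = 1$. If $\ip{u}{v} = \pm 1$, then $L$ is the direct sum of the plane $\Z u \oplus \Z v$ and its orthogonal complement. The maps $T_u$ and $T_v$ fix the complement pointwise and generate $\SL(2, \Z)$ on the plane, so they act transitively on the primitive vectors of the plane.

The two results on classical groups that we quote are the following.

\begin{fact}[{\cite[Chapter II, Appendix to \S 5]{Mum}}]\label{fact:leveltwo}
The kernel of $\Sp(2g, \Z) \to \Sp(2g, \F)$ is generated by the maps $T_v^2$ with $v \in \Z^{2g}$.
\end{fact}

\begin{fact}[{\cite[Chapter 3 and Theorem 14.16]{Gro}}]\label{fact:finite}
The group $\Sp(2g, \F)$ is generated by transvections. If $g \geq 3$ and $q$ is a quadratic form associated with the symplectic form on $\F^{2g}$, then $O(q)$ is generated by the $T_v$ with $q(v) = 1$.
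\end{fact}

Let $G_\pi$ be the group generated by the $T_{e_\alpha}$, and let $\Delta_\pi \subseteq L$ be the union of the $G_\pi$-orbits of the $e_\alpha$. For every $v \in \Delta_\pi$ we have $T_v \in G_\pi$ and $Q_\pi(\ol{v}) = 1$.

\begin{lem}\label{lem:invariance}
If $\gamma$ is a walk from $\pi$ to $\pi'$, then
\[
B_\gamma G_{\pi'} B_\gamma^{-1} = G_\pi, \qquad B_\gamma(\Delta_{\pi'}) = \Delta_\pi, \qquad Q_\pi \circ \ol{B}_\gamma = Q_{\pi'}.
\]
In particular, $\RV(\pi)$ preserves $\Delta_\pi$ and $Q_\pi$.
\end{lem}

\begin{proof}
We may suppose that $\gamma$ is an arrow. The winner and the loser cross in $\pi$, so $B_\gamma$ changes the canonical basis only by replacing $e_{\al}$ with $T_{e_{\aw}}^{\pm 1}(e_{\al})$. The transvections along the new basis still generate $G_\pi$, and the new basis meets the same $G_\pi$-orbits. This gives the first two equalities. The two sides of the third have the same associated bilinear form and equal $1$ on every $e_\alpha$.
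\end{proof}

\begin{lem}\label{lem:twists}
We have $G_\pi \subseteq \RV(\pi)$.
\end{lem}

\begin{proof}
Suppose that $\alpha$ is last in one row of some permutation. Repeating the move with winner $\alpha$ rotates the letters that follow $\alpha$ in the other row, and these are exactly the letters crossing $\alpha$. After each of them has lost once, we have travelled along a closed walk whose map is $T_{e_\alpha}^{\pm 1}$.

By Lemma \ref{lem:invariance}, we may take $\pi$ standard. The previous paragraph applies directly to $\mathrm{Z}$. For $\alpha \neq \mathrm{Z}$, perform top moves until $\alpha$ is last in the bottom row for the first time. Since $\alpha$ has not yet lost, the map of this path fixes $e_\alpha$. Conjugating by it gives $T_{e_\alpha} \in \RV(\pi)$.
\end{proof}

By Lemma \ref{lem:invariance}, it suffices to study one permutation in each class. From now on $\pi$ is standard, and it is symmetric if the component is hyperelliptic. We write $G = G_\pi$, $\Delta = \Delta_\pi$, $a = e_{\mathrm{A}}$ and $b = e_{\mathrm{Z}}$. Then
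\begin{equation}\label{eq:standard}
\ip{a}{b} = 1, \qquad \ip{a}{e_\beta} = \ip{e_\beta}{b} = 1 \quad \text{for every inner letter } \beta.
\end{equation}
In particular, every canonical vector lies in the $G$-orbit of $a$.

\section{Generating the level-two congruence subgroup}\label{sec:leveltwo}

\begin{prop}\label{prop:squares}
For every $v \in L$, we have $T_v^2 \in G$.
\end{prop}

\begin{proof}
Write $L = U \oplus W$, where $U = \Z a \oplus \Z b$ and $W = U^\perp$. The group $G$ contains $\SL(U)$, acting trivially on $W$. By \eqref{eq:standard}, each inner letter satisfies
\[
e_\beta = (a + b) + w_\beta \quad \text{with } w_\beta \in W,
\]
and the $w_\beta$ generate $W$. Since $\SL(U)$ carries $a + b$ to both $a$ and $-a$, the vectors $\pm a + w_\beta$ lie in $\Delta$.

For $w \in W$, consider the Eichler transformation $E_w = T_{a + w} T_{a - w}^{-1}$. Explicitly,
\[
E_w(x) = x + 2\ip{a}{x} w + 2\ip{w}{x} a.
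\]
For $w, w' \in W$ and $k \in \Z$, expanding both sides gives
\begin{align}
E_w E_{w'} &= T_a^{4\ip{w}{w'}} E_{w + w'}, \label{eq:product} \\
T_{ka + w}^2 &= T_a^{2k^2} E_{kw} T_w^2. \label{eq:square}
\end{align}
By \eqref{eq:product}, the $w \in W$ with $E_w \in G$ form a subgroup. It contains every $w_\beta$, so it is all of $W$.

Now let $S = \{ v \in L : T_v^2 \in G \}$, which is a $G$-invariant set. Any $u \in U$ is carried to a multiple $ka$ by $\SL(U)$. Thus, for $w \in W$, equation \eqref{eq:square} gives
\[
u + w \in S \iff ka + w \in S \iff w \in S.
\]
Hence $S + a = S$. Applying elements of $G$ to this equality, we get $S + e_\alpha = S$ for every letter $\alpha$. Since $0 \in S$, we conclude that $S = L$.
\end{proof}

\section{Generating the group modulo two}\label{sec:modtwo}

In this section all vectors lie in $V$, and $D = \ol{\Delta}$. The set $D$ is $\ol{G}$-invariant, and $T_v \in \ol{G}$ for $v \in D$. Therefore
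\begin{equation}\label{eq:closed}
u, v \in D \text{ and } \ip{u}{v} = 1 \quad \Longrightarrow \quad u + v \in D.
\end{equation}

\subsection{The symmetric case}\label{sec:model}
Suppose that the letters $\alpha_1, \dotsc, \alpha_k$ cross pairwise. Sending $e_{\alpha_i}$ to the pair $\{0, i\}$ identifies the span of these vectors with the space of even subsets of $\{0, \dotsc, k\}$, where addition is symmetric difference. Under this identification
\[
\ip{x}{y} = |x \cap y| \bmod 2, \qquad Q(x) = |x|/2 \bmod 2,
\]
and $T_{e_{\alpha_i}}$ acts as the transposition of $0$ and $i$. These transpositions generate $\Sym_{k+1}$.

\begin{lem}\label{lem:symmetric}
If $\pi$ is symmetric, then $\ol{\RV}(\pi) = \ol{G} = \Sym_{d+1}$.
\end{lem}

\begin{proof}
All letters cross, so $\ol{G} = \Sym_{d+1}$ and $D$ is the set of pairs. Let $f \in \ol{\RV}(\pi)$. By Lemma \ref{lem:invariance}, the $f(\{0, i\})$ are pairs, and any two of them share exactly one point. They are linearly independent, so no three of them form a triangle. Hence they have a common point: $f(\{0, i\}) = \{j_0, j_i\}$. Thus $f$ is induced by the permutation $i \mapsto j_i$. The reverse inclusion is Lemma \ref{lem:twists}.
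\end{proof}

\subsection{The remaining cases}
Nondegeneracy enters through the following observation.

\begin{lem}\label{lem:letters}
If $\pi$ is not symmetric, there are inner letters $\beta, \beta', \delta, \delta'$ such that $\beta$ crosses $\beta'$, $\delta$ crosses $\delta'$, and $\delta$ crosses neither $\beta$ nor $\beta'$.
\end{lem}

\begin{proof}
Suppose first that some inner letter $\eta$ crosses no inner letter. Then the same inner letters precede $\eta$ in the two rows. By (N), this set is nonempty and the two rows order it differently, so it contains a crossing pair $\beta, \beta'$. Likewise, the inner letters after $\eta$ include a crossing pair $\delta, \delta'$. These four letters are as required.

Suppose now that every inner letter crosses an inner letter. As $\pi$ is not symmetric, some two inner letters are consecutive in the top row and do not cross. By (N), a letter $\beta'$ lies between them in the bottom row. It is inner and crosses exactly one of the two. Call that one $\beta$ and the other $\delta$, and let $\delta'$ be any inner letter crossing $\delta$.
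\end{proof}

\begin{prop}\label{prop:orbit}
If $\pi$ is not symmetric, then $g \geq 3$, and $D$ contains every $v \in V \setminus \ol{K}$ with $Q(v) = 1$.
\end{prop}

\begin{proof}
Take the letters given by Lemma \ref{lem:letters}. The letters $\mathrm{A}, \beta, \beta', \mathrm{Z}$ cross pairwise. By \S\ref{sec:model}, their canonical vectors span the space $V_0$ of even subsets of a five-element set. The form is nondegenerate on $V_0$, so $V = V_0 \oplus V_1$ with $V_1 = V_0^\perp$. The group $\ol{G}$ contains $\Sym_5$, acting trivially on $V_1$. Its orbits on $V_0 \setminus \{0\}$ are the pairs, where $Q = 1$, and the four-element sets, where $Q = 0$. So, if we put
\[
Y = \{ y \in V_1 : x + y \in D \text{ for some } x \in V_0 \setminus \{0\} \},
\]
then
\begin{equation}\label{eq:fibres}
x \in V_0 \setminus \{0\}, \quad y \in Y, \quad Q(x + y) = 1 \quad \Longrightarrow \quad x + y \in D.
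\end{equation}
By \eqref{eq:standard}, no $e_\alpha$ lies in $V_1$. Hence $Y$ contains the $V_1$-component of every $e_\alpha$, and so $Y$ spans $V_1$. Let
\[
P = \{ p \in V_1 : Y + p = Y \}
\]
be the subspace of periods of $Y$.

\smallskip
\emph{Step 1: if $y \in Y$ and $Q(y) = 0$, then $y \in P$.}
Let $y' \in Y$, and choose $x' \in V_0 \setminus \{0\}$ with $x' + y' \in D$. The set $x'$ has two or four of the five elements, so there are pairs $x \neq x'$ with $|x \cap x'|$ of either parity. Choose one for which $\ip{x + y}{x' + y'} = 1$. Then $x + y \in D$ by \eqref{eq:fibres}, and $(x + x') + (y + y') \in D$ by \eqref{eq:closed}. Thus $y + y' \in Y$.

\smallskip
\emph{Step 2: $Y = V_1$.}
The vector $p = e_\delta + a + b$ is orthogonal to $a$, $b$, $e_\beta$ and $e_{\beta'}$, so it is the $V_1$-component of $e_\delta$. As $Q(e_\delta) = Q(a + b) = 1$, we have $Q(p) = 0$, and Step 1 gives $p \in P$.

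Let $p' \in Y$ be the $V_1$-component of $e_{\delta'}$. Then $\ip{p}{p'} = \ip{p}{e_{\delta'}} = 1$. Both $p'$ and $p + p'$ lie in $Y$, and $Q$ vanishes on one of them. Hence $p' \in P$ as well.

For any $y \in Y$, the four vectors $y$, $y + p$, $y + p'$, $y + p + p'$ therefore lie in $Y$. Their $Q$-values add up to $\ip{p}{p'} = 1$, so they are not all equal to $1$. By Step 1, one of the four vectors is in $P$, and then so is $y$. Thus $Y \subseteq P$. Since $Y$ spans $V_1$, we get $P = V_1$ and hence $Y = V_1$.

\smallskip
\emph{Conclusion.}
Let $v \notin \ol{K}$ satisfy $Q(v) = 1$. If $v \notin V_1$, then $v \in D$ by \eqref{eq:fibres}. If $v \in V_1$, choose $\alpha$ with $\ip{e_\alpha}{v} = 1$. Then $T_{e_\alpha}(v) = v + e_\alpha$ is not in $V_1$, so it lies in $D$ by the previous case, and so does $v$. Finally, $V_0$, $p$ and $p'$ span a nondegenerate subspace of dimension six, so $g \geq 3$.
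\end{proof}

\section{Rauzy--Veech groups of general strata}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:squares} and Fact \ref{fact:leveltwo}, the images of $G \subseteq \RV(\pi)$ in $\Sp(H)$ both contain the level-two congruence subgroup. It remains to show that their images in $\Sp(\ol{H})$ both equal the stated group.

In case (1) this is Lemma \ref{lem:symmetric}, since $d + 1 = 2g + n$. Here $\ol{K}$ is zero if $d$ is even and is spanned by the full set $\{0, \dotsc, d\}$ if $d$ is odd. The action of $\Sym_{d+1}$ on $\ol{H}$ is faithful because $d + 1 \geq 5$.

In case (2), the group $\RV(\pi)$ preserves $q$ by Lemma \ref{lem:invariance}. By Proposition \ref{prop:orbit}, we have $g \geq 3$, and every $v \in \ol{H}$ with $q(v) = 1$ has a lift in $D$. The image of $G$ therefore contains $T_v$ for all such $v$, and it equals $O(q)$ by Fact \ref{fact:finite}.

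In case (3), there is $r \in \ol{K}$ with $Q(r) = 1$. Adding $r$ if necessary, we can lift every nonzero $v \in \ol{H}$ to a vector on which $Q = 1$. This lift is in $D$ by Proposition \ref{prop:orbit}. The image of $G$ therefore contains every transvection, and it equals $\Sp(\ol{H})$ by Fact \ref{fact:finite}.

Lastly, a connected stratum of genus $g \geq 3$ is not hyperelliptic and has a zero of odd order \cite[Theorems 1 and 2]{KZ}, so it falls under case (3).
\end{proof}

\section{Rauzy--Veech groups in relative homology}\label{sec:relative}

The same two propositions determine the group $\RV(\pi)$ itself, acting on $L$ or, dually, on $H_1(M, \Sigma; \Z)$. Let $\Sp^{\#}(L)$ be the group of isometries of $L$ that fix $K$ pointwise.

\begin{thm}\label{thm:relative}
We have $\RV(\pi) = G$. This group consists of the $f \in \Sp^{\#}(L)$ such that $\ol{f} \in \Sym_{d+1}$ if $\pi$ is symmetric, and such that $\ol{f}$ preserves $Q$ otherwise.
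\end{thm}

This includes \cite[Theorem 2.9]{AMY} and the description for $\H(g-1, g-1)$ in \cite[Theorem 5.1]{Gut}. For the corresponding monodromy groups, see \cite{CS2}.

\begin{proof}
Call the group in the statement $\Gamma$. Each Rauzy move is realized by cutting and pasting the polygon, and this keeps the left endpoint of each labelled side at the same point of $\Sigma$. Every point of $\Sigma$ is such an endpoint, so a closed walk fixes $\Sigma$ pointwise and acts trivially on $K$. With Lemmas \ref{lem:invariance}, \ref{lem:twists} and \ref{lem:symmetric}, this gives $G \subseteq \RV(\pi) \subseteq \Gamma$.

The elements of $\Sp^{\#}(L)$ acting trivially on $H$ are the maps $\Id + \varphi$ with $\varphi \in \Hom(H, K)$, and composing them adds the maps $\varphi$. Since $H$ is unimodular, they are generated by
\[
N_{\alpha, r} = T_{e_\alpha + r} T_{e_\alpha}^{-1} \colon x \mapsto x + \ip{e_\alpha}{x} r \qquad (\alpha \in \A,\ r \in K).
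\]

Suppose that $f \in \Gamma$ and $\ol{f} = \Id$. By Fact \ref{fact:leveltwo} and Proposition \ref{prop:squares}, after multiplying by squares of transvections we may assume that $f$ acts trivially on $H$. Then $f = \Id + 2\varphi$ with $\varphi \in \Hom(H, K)$. So $f$ is a product of maps $N_{\alpha, 2r} = T_{e_\alpha + r}^2 T_{e_\alpha}^{-2}$, which lie in $G$.

It now suffices to show that $\ol{f} \in \ol{G}$ for every $f \in \Gamma$. For symmetric $\pi$ this is Lemma \ref{lem:symmetric}. Otherwise, Theorem \ref{thm:main} lets us assume that $f = \Id + \varphi$ with $\varphi \in \Hom(H, K)$. As $\ol{f}$ preserves $Q$, the map $\ol{\varphi}$ takes values in the subspace $\{ r \in \ol{K} : Q(r) = 0 \}$. Thus $\ol{f}$ is a product of maps $\ol{N}_{\alpha, r}$ with $Q(r) = 0$. These lie in $\ol{G}$, because $e_\alpha + r \in D$ by Proposition \ref{prop:orbit}.
\end{proof}

\end{document}
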